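\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\partial}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\begin{frontmatter}

\title{Global existence of large solutions to the free-surface primitive equations with Gent--McWilliams diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the hydrostatic (primitive) equations of a stratified liquid or ideal gas bounded above by a free surface. The dissipation consists of the Gent--McWilliams thickness diffusion and of a viscosity along material surfaces. No dissipation acts across these surfaces. In three space dimensions, we prove that every smooth, horizontally periodic datum with positive thickness generates a unique global smooth solution, whose layers never collapse. No smallness and no relation between the two coefficients is required, and the bounds are uniform in the number of layers. For planar flows, either dissipation alone is enough. The starting point is that each material surface carries a Korteweg fluid with zero sound speed in the \textit{purely parabolic} regime. The main tool is a local gradient estimate for its momentum formulation which does not deteriorate near vacuum.
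\end{abstract}

\end{frontmatter}

\section{Introduction}
The primitive equations are the basic model for the large-scale motion of the ocean and the atmosphere \cite{LTW}. They arise when the vertical momentum equation is replaced by the hydrostatic balance. Without dissipation, and with gravity normalized to one, they read
\begin{equation}\label{PE}
\left\{
\begin{array}{l}
D_t\varrho+\varrho(\div u+\d_zW)=0,\qquad D_t\theta=0,\\[1mm]
D_tu+fu^{\perp}+\varrho^{-1}\nabla p=0,\\[1mm]
\d_zp=-\varrho,\qquad \varrho=p^{1-a}/\theta ,
\end{array}\right.
\end{equation}
where $D_t=\d_t+u\cdot\nabla+W\d_z$. The horizontal variable is $x\in\T^d=\R^d/\mathbb{Z}^d$ with $d=1$ or $2$, so that the fluid has dimension $d+1$. The operators $\nabla$, $\div$ and $\Delta$ are horizontal. The unknowns $\varrho$, $p$, $u$ and $W$ are the density, the pressure and the horizontal and vertical velocities, and $f$ is the Coriolis parameter. The choice $a=1$ gives an incompressible liquid of variable density $1/\theta$. The choice $a=1-1/\gamma$ gives an ideal gas with adiabatic exponent $\gamma$ and potential temperature $\theta$. The fluid lies between a fixed bottom $z=b(x)$ and a free surface on which $p$ equals a constant $p_*$.

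Layered circulation models use as vertical coordinate a label $s\in[0,1]$ of material surfaces, increasing from the bottom to the top, such that $\theta=\theta(s)$. Let $z(t,x,s)$ be the height of the surface $s$, and let $h=\varrho\,\d_sz$ be its (mass) thickness. Following Gent and McWilliams \cite{GM1,GM2}, unresolved eddies are represented by adding the velocity $-\kappa\nabla\log h$ to the transport. With the thickness-weighted viscosity of \cite{G,B}, one arrives at
\begin{equation}\label{GM}
\left\{
\begin{array}{l}
\d_th+\div(hu)=\kappa\Delta h,\\[1mm]
\d_tu+(u-\kappa\nabla\log h)\cdot\nabla u+fu^\perp+\nabla\psi=\nu h^{-1}\div(h\nabla u).
\end{array}\right.
\end{equation}
Here $\kappa,\nu\geq0$ are constants, and derivatives are now taken at fixed $s$. The surfaces are coupled through the Montgomery potential $\psi$:
\begin{equation}\label{psi}
p=p_*+\int_s^1h\,ds',\qquad z=b+\int_0^s\theta p^{a-1}h\,ds',\qquad \psi=z+\frac{\theta p^a}{a}.
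\end{equation}
We study the Cauchy problem for \eqref{GM}-\eqref{psi} with
\begin{equation}\label{data}
(h,u)|_{t=0}=(h_0,u_0)(x,s),\qquad (x,s)\in\T^d\times[0,1].
\end{equation}

The inviscid primitive equations can be ill-posed in Sobolev spaces \cite{R}, and their smooth solutions can blow up \cite{CINT,Wo}. For the viscous incompressible equations under a rigid lid, global regularity in three dimensions was proved by Cao and Titi \cite{CT} and by Kobelkov \cite{Ko}. Cao, Li and Titi \cite{CLT} showed that horizontal viscosity and diffusivity suffice. Korn and Titi \cite{KT} included the Gent--McWilliams--Redi parametrization, again in a fixed domain with full viscosity, and with the eddy terms computed from a regularized density. These proofs use the fact that the vertical mean of the velocity is divergence free. This fails for a free surface and for a compressible fluid, where the mean flow carries waves. For the three-dimensional compressible primitive equations, Liu and Titi constructed local strong solutions \cite{LT2} and global weak solutions \cite{LT1}.

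The analysis of \eqref{GM}, which has a free surface and no regularization of the eddy velocity, is due to Bianchini and Duch\^ene \cite{BiD}. For $a=1$, $\kappa>0$ and $\nu=0$ they proved well-posedness on a finite time interval, and they justified the hydrostatic approximation. Adim \cite{A} proved the convergence of multilayer models on such an interval. Adim, Bianchini and Duch\^ene \cite{ABD} compared the system with the two-layer one, using its link with the entropy of Bresch and Desjardins \cite{BD}.

On the other hand, large solutions are well understood for a \textit{single} layer. If $d=1$, we refer to Haspot \cite{H18}, Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP}, Burtea and Haspot \cite{BH} and Chen and Zhao \cite{CZ}. If $d=2$ and $\kappa=\nu$, one layer obeys the quantum Navier--Stokes equations written in J\"ungel's effective velocity \cite{J}. After the works of Haspot \cite{H17} and of Yu and Wu \cite{YW}, global regularity for these equations was proved by Huang, Meng and Zhang \cite{HMZ}. See \cite{HGL,GHMZ,HM,LLZ} for the whole space, other coefficients, the large-time behavior and bounded domains. The estimates of \cite{HMZ} rely on the pressure force being the gradient of a function of the layer's own density. In a stratified fluid, $h\nabla\psi$ is not a gradient. Moreover, the energy controls only vertical integrals and gives no bound for an individual surface.

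This leaves the question of \textit{whether large smooth solutions of the stratified system \eqref{GM} are global, or whether a layer can collapse or the surface can break in finite time}. To our knowledge, no global regularity result for arbitrary data was available for a continuous stratification, nor, when $d=2$, for two or more layers. We prove global regularity for all $\kappa,\nu>0$, and for planar flows whenever $\kappa+\nu>0$. The idea comes from the work of Song and Xu \cite{SX} on Korteweg fluids with zero sound speed.

\subsection{Momentum formulation and main results}
Set $m=hu$ and $F=-\nabla\psi-fu^\perp$. Then \eqref{GM} takes the form
\begin{equation}\label{mom}
\left\{
\begin{array}{l}
\d_th-\kappa\Delta h=-\div m,\\[1mm]
\d_tm-\nu\Delta m=\div G+hF,
\end{array}\right.
\qquad G_{ij}=u_i\big((\kappa-\nu)\d_jh-m_j\big),
\end{equation}
with $(\div G)_i=\sum_j\d_jG_{ij}$. Once $u$ and $F$ are regarded as coefficients, no negative power of $h$ appears in \eqref{mom}. We write $\phi=\log h$ and $V=(\phi,u)$, and we work in the following spaces, which require no vertical regularity.

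\begin{defn}
For an integer $k\geq1$, let $X^k$ be the space of bounded Borel maps $s\mapsto(\phi,u)(\cdot,s)$ from $[0,1]$ to $H^{k+1}(\T^d)\times H^k(\T^d)$, with
$$\|(\phi,u)\|_{X^k}=\sup_{0\leq s\leq1}\big(\|\phi(\cdot,s)\|_{H^{k+1}}+\|u(\cdot,s)\|_{H^k}\big).$$
A solution of \eqref{GM}-\eqref{psi} on a time interval $I$ is called regular if $V\in C^1(I;X^k)$ for every $k$.
\end{defn}

Our assumptions are the following.
\begin{itemize}
\item[$(H_1)$:] $0<a\leq1$, $p_*>0$, $b,f\in C^\infty(\T^d)$, and the Coriolis term is absent if $d=1$;
\item[$(H_2)$:] $\theta:[0,1]\to(0,\infty)$ is nondecreasing and right-continuous;
\item[$(H_3)$:] $V_0=(\log h_0,u_0)$ belongs to $X^k$ for every $k$.
\end{itemize}
Condition $(H_2)$ says that the fluid is not statically unstable. It covers continuous stratifications, finitely many layers and homogeneous fluids. The main result concerns three-dimensional flows.

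\begin{thm}\label{thm1}
Let $d\in\{1,2\}$ and $\kappa,\nu>0$, and assume $(H_1)$-$(H_3)$. Then \eqref{GM}-\eqref{data} has a unique regular solution on $[0,\infty)$. For all $T>0$ and $k\geq2$,
\begin{equation}\label{bounds}
\begin{gathered}
|u|\leq\exp\big(C(1+T)^{1+1/a}\big),\qquad C_T^{-1}\leq h\leq C_T\quad\mbox{on }[0,T]\times\T^d\times[0,1],\\
\sup_{0\leq t\leq T}\|V(t)\|_{X^k}\leq C_{T,k}.
\end{gathered}
\end{equation}
The constants depend on $\theta$ only through upper bounds for $1/\theta(0)$ and $\theta(1)$. If in addition $\theta$, $h_0$ and $u_0$ are $C^\infty$ in all their variables, then $(h,u)\in C^\infty([0,\infty)\times\T^d\times[0,1])$.
\end{thm}

As a consequence, layered models are justified on arbitrarily long time intervals.

\begin{cor}\label{cor1}
Let $V$ and $\tilde V$ be the solutions of Theorem \ref{thm1} corresponding to $(\theta,V_0)$ and $(\tilde\theta,\tilde V_0)$. For $T>0$ and $k\geq2$,
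\begin{equation}\label{stab}
\sup_{0\leq t\leq T}\|V-\tilde V\|_{X^k}\leq C_{T,k}\Big(\|V_0-\tilde V_0\|_{X^k}+\sup_s|\theta-\tilde\theta|\Big).
\end{equation}
In particular, let $\theta$ and $V_0$ be Lipschitz in $s$, the latter with values in $H^{k+1}\times H^k$. Divide $[0,1]$ into $N$ equal intervals and freeze $\theta$ and $V_0$ at their left endpoints. The resulting solution is constant in $s$ on each interval, and it converges to $V$ in $C([0,T];X^k)$ at the rate $1/N$.
\end{cor}

For planar flows, one of the two dissipations can be removed.

\begin{thm}\label{thm2}
Let $d=1$ and assume $(H_1)$-$(H_3)$. Suppose that one of $\kappa,\nu$ is positive and the other is zero. Then \eqref{GM}-\eqref{data} has a unique regular solution on $[0,\infty)$.
\end{thm}

\begin{rem}
Since $\d_sz=\theta p^{a-1}h$ stays positive, the material surfaces never meet. For smooth data, $(x,s)\mapsto(x,z)$ is a smooth diffeomorphism onto the fluid domain at every time. Theorem \ref{thm2} with $a=1$ and $\nu=0$ applies to the inviscid model of \cite{BiD} in the planar periodic setting. Some dissipation is necessary, because for $\kappa=\nu=0$ the system contains the inviscid shallow water equations, which form shocks.
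\end{rem}

\begin{rem}
If $\theta$ and the data do not depend on $s$, and $a=1$, $b=f=0$, $\kappa=\nu$, then Theorem \ref{thm1} reduces, for smooth data, to the two-dimensional result of \cite{HMZ} with a quadratic pressure law. We do not treat a rigid lid. Nor do we treat $d=2$ with $\kappa\nu=0$; the case $\kappa=0$ contains the large-data problem for the viscous shallow water equations.
\end{rem}

\subsection{Motivation and strategy}
Let $U=u-\kappa\nabla\phi$ be the transport velocity. The first equation of \eqref{GM} gives $h(\d_t+U\cdot\nabla)\d_i\phi=-\sum_j\d_j(h\d_iU_j)$. Hence $(h,U)$ solves
\begin{equation}\label{NSK}
\left\{
\begin{array}{l}
\d_th+\div(hU)=0,\\[1mm]
h(\d_tU+U\cdot\nabla U)=\div\big(\nu h\nabla U+\kappa h\,{}^T\!\nabla U+\kappa\nu h\nabla^2\log h\big)+hF.
\end{array}\right.
\end{equation}
On each surface, this is a Navier--Stokes--Korteweg system with total viscosity $\bar\nu=\kappa+\nu$ and capillarity $\bar\kappa=\kappa\nu$. Its sound speed is \textit{zero}, since a change of $h$ on a single surface does not affect $\psi$. Linearize at $(h,U)=(1,0)$ with $F=0$, and pass to the Fourier side. The thickness and the potential part of $U$ are then governed by the matrix
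$$
\begin{pmatrix}0&-|\xi|\\ \bar\kappa|\xi|^3&-\bar\nu|\xi|^2\end{pmatrix},\qquad\mbox{with eigenvalues}\quad-\kappa|\xi|^2\quad\mbox{and}\quad-\nu|\xi|^2 .
$$
As $\bar\nu^2-4\bar\kappa=(\kappa-\nu)^2\geq0$, we are always in the regime singled out by Song and Xu \cite{SX}. They observed that there are no acoustic waves in this regime. The effective velocities associated with the roots of $\alpha(\bar\nu-\alpha)=\bar\kappa$, which go back to Hoff \cite{Ho} and Haspot \cite{H11}, solve heat equations. Working with the momentum, Song and Xu could therefore leave the $L^2$ framework. Here the roots are $\kappa$ and $\nu$, and the effective velocity $U+\kappa\nabla\phi$ is $u$ itself. We use this structure for large data and in $L^\infty$, on all surfaces at once.

The proof of Theorem \ref{thm1} has three ingredients. First, $u$ obeys a maximum principle with source $F$. Second, suppose that $|u|\leq M$ and $|F|\leq M^3$. At the length scale $1/M$, the system \eqref{mom} is then a linear parabolic system with bounded coefficients. We deduce that $|\nabla h|$ is bounded by $M$ times a local \textit{mean} of $h$, however small $h$ may be (Proposition \ref{key}). This bound is linear in $h$, so it can be integrated in $s$. It controls $F$ by $M$ times a local mean of the bottom pressure $P=p|_{s=0}$. Third, the energy bounds a power of $P$ in $L^2_tH^1_x$. In two horizontal dimensions, the local means of $P$ therefore grow at most logarithmically in $M$. We conclude by an argument of Brezis--Gallou\"et type \cite{BG}, in the spirit of \cite{CLT}. A lower bound for $h$ is derived only at the very end.

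If $d=1$, the second effective velocity $U+\nu\d_x\phi$ also obeys a maximum principle, as in the one-layer works \cite{H18,BH,CZ}. This yields bounds which are uniform as $\nu\to0$, and Theorem \ref{thm2} follows.

The paper is arranged as follows. Section 2 collects the analytic tools and the local theory. Section 3 contains the proofs of the main results. The gradient estimate is proved in the Appendix.

\section{Sobolev estimates and local solutions}
Lebesgue and Sobolev norms are taken in $x$, except that $\|\cdot\|_\infty$ denotes the supremum over both $x$ and $s$. Generic constants $C$ may depend on $d,\kappa,\nu,a,p_*,b,f$, on upper bounds for $1/\theta(0)$ and $\theta(1)$, and on finitely many norms $\|V_0\|_{X^k}$. Constants $C_T$ also depend on $T$, and they stay bounded when $T$ stays bounded.

\subsection{Product estimates and composition estimates}
The following facts are classical, see \cite[Chap.~13]{T}.

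\begin{prop}\label{moser}
Let $d\leq2$.
\begin{itemize}
\item[$(i)$] If $|\alpha|+|\beta|\leq k$, then
$$\|\d^\alpha v\,\d^\beta w\|_{L^2}\leq C\big(\|v\|_{L^\infty}\|w\|_{H^k}+\|w\|_{L^\infty}\|v\|_{H^k}\big).$$
\item[$(ii)$] If $\Phi\in C^\infty(\R)$, then $\|\Phi(v)\|_{H^k}\leq C(1+\|v\|_{H^k})$, where $C$ depends on $\Phi$, $k$ and $\|v\|_{L^\infty}$. For $k\geq2$, the map $v\mapsto\Phi(v)$ is smooth on $H^k$ and Lipschitz on bounded sets.
\item[$(iii)$] $\|v\|_{L^q}\leq C\sqrt q\,\|v\|_{H^1}$ for $2\leq q<\infty$, with $C$ independent of $q$.
\end{itemize}
\end{prop}

We also use the singular Gronwall lemma \cite[Lemma 7.1.1]{He}. If $y\geq0$ is bounded on $[0,T]$ and
$$y(t)\leq y_0+C\int_0^t\big(1+(t-t')^{-1/2}\big)y(t')\,dt',$$
then $y\leq C_Ty_0$ on $[0,T]$.

\subsection{Interior estimates for the heat equation}
Set $Q_r(t_0,x_0)=(t_0-r^2,t_0]\times B_r(x_0)$ and $Q_r=Q_r(0,0)$. We write $L^\infty C^\beta(Q_r)$ for the functions which are $\beta$-H\"older in $x$, uniformly in $t$.

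\begin{prop}\label{heat}
Let $c>0$ and $0<r'<r\leq1$. Let $v$ be a classical solution of $\d_tv-c\Delta v=\div H+g$ on $\overline{Q_r}$, and set $R_q=\|(v,H,g)\|_{L^q(Q_r)}$. With constants depending only on $d,c,r,r'$ and the exponents,
\begin{itemize}
\item[$(i)$] $\|v\|_{L^{\tilde q}(Q_{r'})}\leq CR_q$ if $1\leq q\leq\tilde q\leq\infty$ and $\frac1q-\frac1{\tilde q}<\frac1{d+2}$;
\item[$(ii)$] $\|\nabla v\|_{L^q(Q_{r'})}\leq CR_q$ if $1<q<\infty$;
\item[$(iii)$] $\|v\|_{L^\infty C^\beta(Q_{r'})}\leq CR_q$ if $0<\beta<1-\frac{d+2}q$;
\item[$(iv)$] $\|\nabla v\|_{L^\infty(Q_{r'})}\leq C\big(\|v\|_{L^\infty(Q_r)}+\|H\|_{L^\infty C^\beta(Q_r)}\big)$ if $g=0$ and $0<\beta<1$.
\end{itemize}
\end{prop}
\begin{proof}
These estimates are standard, and we recall how they are localized. If $\zeta$ is a cut-off vanishing near the parabolic boundary of $Q_r$, then
$$(\d_t-c\Delta)(\zeta v)=\div(\zeta H-2cv\nabla\zeta)+\zeta g-H\cdot\nabla\zeta+(\d_t\zeta+c\Delta\zeta)v .$$
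Apply Duhamel's formula in $\R^d$. The heat kernel and its gradient lie in $L^\ell((0,1)\times\R^d)$ for $1\leq\ell<\frac{d+2}{d+1}$, so Young's inequality gives $(i)$. Item $(ii)$ is the maximal $L^q$ regularity of the heat equation \cite[Chap.~IV]{LSU}. For $0<t\leq1$ one has
$$\|e^{ct\Delta}\div H\|_{C^\beta}\leq Ct^{-\frac{1+\beta}2-\frac d{2q}}\|H\|_{L^q},\qquad\|\nabla e^{ct\Delta}\div H\|_{L^\infty}\leq Ct^{-1+\frac\beta2}\|H\|_{C^\beta},$$
and the terms which are not in divergence form obey better bounds. The first inequality gives $(iii)$. The second gives $(iv)$, after using $(iii)$ with $q=\infty$ on an intermediate cylinder to control $v\nabla\zeta$.
\end{proof}

\subsection{The Montgomery potential}
Let $\Pi(p)=p^a/a$. By $(H_2)$, there is a nonnegative measure $\lambda$ on $[0,1]$ with $\lambda([0,s])=\theta(s)$. It has an atom of mass $\theta(0)>0$ at $s=0$.

\begin{lem}\label{lempsi}
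Let $V\in X^k$, $k\geq2$. Then
\begin{gather}
\psi(s)=b+\int_{[0,s]}\Pi(p(s'))\,\lambda(ds'),\label{psi1}\\
|\nabla\psi(s)|\leq|\nabla b|+\theta(1)p_*^{a-1}\int_0^1|\nabla h|\,ds'.\label{psi2}
\end{gather}
For $j\leq k+1$, with $C$ depending on $\|\phi\|_\infty$,
\begin{equation}\label{psi3}
\sup_s\|\psi\|_{H^j}\leq C\Big(1+\sup_s\|\phi\|_{H^j}\Big).
\end{equation}
The map $(\phi,\theta)\mapsto\psi$ is Lipschitz on bounded sets for the norms $\sup_s\|\phi\|_{H^k}$, $\sup_s|\theta|$ and $\sup_s\|\psi\|_{H^k}$.
\end{lem}
\begin{proof}
Since $\d_sp=-h$, we have $\Pi(p(s'))=\Pi(p(s))+\int_{s'}^sp^{a-1}h\,ds''$. Integrating against $\lambda(ds')$ over $[0,s]$ and using Fubini's theorem gives \eqref{psi1}. Then \eqref{psi2} follows from $\Pi'(p)\leq p_*^{a-1}$. The function $\Pi$ is smooth on $[p_*,\infty)$, so \eqref{psi3} follows from \eqref{psi1} and Proposition \ref{moser}. The last assertion follows in the same way from \eqref{psi}, which is affine in $\theta$.
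\end{proof}

\subsection{Local well-posedness}
\begin{prop}\label{local}
Under the assumptions of Theorem \ref{thm1}, there is a unique maximal regular solution, defined on an interval $[0,T^*)$. There is $\tau\in(0,T^*)$, with $1/\tau\leq C$, such that $\|V(t)\|_{X^2}\leq C$ on $[0,\tau]$. Set
$$A(t)=\|\phi(t)\|_\infty+\|\nabla\phi(t)\|_\infty+\|u(t)\|_\infty .$$
For $T<T^*$, the norm $\sup_{[0,T]}\|V\|_{X^k}$ is bounded in terms of $T$, $k$, $\|V_0\|_{X^k}$ and $\sup_{[0,T]}A$. If $T^*<\infty$, then $A$ is unbounded on $[0,T^*)$.
\end{prop}
\begin{proof}
System \eqref{GM} reads $\d_tV=\mathcal LV+\mathcal N(V)$, where
\begin{gather*}
\mathcal LV=(\kappa\Delta\phi-\div u,\ \nu\Delta u),\\
\mathcal N(V)=\Big(\kappa|\nabla\phi|^2-u\cdot\nabla\phi,\ \big((\kappa+\nu)\nabla\phi-u\big)\cdot\nabla u+F\Big).
\end{gather*}
The symbol of $e^{t\mathcal L}$ is triangular. Its diagonal entries are heat multipliers, and its off-diagonal entry is bounded by $t|\xi|e^{-\min(\kappa,\nu)t|\xi|^2}$. Therefore
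\begin{equation}\label{semi}
\|e^{t\mathcal L}V\|_{X^k}\leq C\|V\|_{X^k},\qquad\|e^{t\mathcal L}V\|_{X^k}\leq C(1+t^{-1/2})\|V\|_{X^{k-1}}.
\end{equation}
Moreover, $e^{t\mathcal L}$ is norm continuous for $t>0$, and $e^{t\mathcal L}V_0\to V_0$ in every $X^k$ as $t\to0$.

Let $k\geq2$. By Proposition \ref{moser} and Lemma \ref{lempsi}, the map $\mathcal N:X^k\to X^{k-1}$ is Lipschitz on bounded sets, and
\begin{equation}\label{tame}
\|\mathcal N(V)\|_{X^{k-1}}\leq C(A)\big(1+\|V\|_{X^k}\big).
\end{equation}
The contraction principle applied to
\begin{equation}\label{duh}
V(t)=e^{t\mathcal L}V_0+\int_0^te^{(t-t')\mathcal L}\mathcal N(V(t'))\,dt'
\end{equation}
gives a unique solution in $X^k$, for a time depending only on $\|V_0\|_{X^k}$. By \eqref{semi}, \eqref{tame} and the singular Gronwall lemma, its $X^k$ norm remains bounded as long as $A$ does. Since $A\leq C\|V\|_{X^2}$, the lifespan does not depend on $k$, and the continuation criterion follows. The equation gives the regularity in time.
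\end{proof}

\section{The global well-posedness}
\subsection{Flows with diffusion and viscosity}
The following estimate is the main tool. Its proof is given in the Appendix.

\begin{prop}\label{key}
Let $\kappa,\nu>0$. Let $(h,u)$, with $h>0$ and $m=hu$, be a classical solution of \eqref{mom} on the closure of $Q=Q_r(t_0,x_0)$, for some function $F$. Assume that
$$|u|\leq r^{-1}\qquad\mbox{and}\qquad|F|\leq r^{-3}\qquad\mbox{on }Q.$$
Then, with $C$ depending only on $d$, $\kappa$ and $\nu$,
\begin{equation}\label{keyest}
h(t_0,x_0)+r|\nabla h(t_0,x_0)|\leq\frac{C}{|Q|}\iint_Qh\,dx\,dt .
\end{equation}
\end{prop}

We now derive the a priori estimate.

\begin{prop}\label{apriori}
Let $(h,u)$ be the solution of Proposition \ref{local}, and let $\tau\leq T<T^*$. Then, on $[0,T]$,
$$\|u\|_\infty\leq\exp\big(C(1+T)^{1+1/a}\big),\qquad\|\phi\|_\infty+\|\nabla\phi\|_\infty\leq C_T.$$
\end{prop}
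\begin{proof}
Throughout the proof, we set
$$P=p|_{s=0}=p_*+\int_0^1h\,ds,\qquad Z=P^{\frac{1+a}2},\qquad\sigma=\frac1{1+a}\in\Big[\frac12,1\Big).$$

\noindent\textit{Step 1: The energy estimate}

The mass $\int h\,dx$ of each surface is conserved, and hence so is $\int P\,dx$. Consider the potential energy
$$E_p=\int bP\,dx+\frac1{a(1+a)}\int\!\!\int_{[0,1]}p^{1+a}\,\lambda(ds)\,dx .$$
By \eqref{psi1} and Fubini's theorem,
$$\frac{d}{dt}E_p=\iint\psi\,\d_th\,ds\,dx=\iint\big(hu\cdot\nabla\psi-\kappa\nabla h\cdot\nabla\psi\big)\,ds\,dx,$$
and
$$\int_0^1\nabla h\cdot\nabla\psi\,ds=\nabla b\cdot\nabla P+\int_{[0,1]}p^{a-1}|\nabla p|^2\,\lambda(ds).$$
Multiply the velocity equation by $hu$ and use $\d_th+\div(hU)=0$. The Coriolis force does no work, and we obtain
\begin{multline*}
\frac d{dt}\Big(\frac12\iint h|u|^2\,ds\,dx+E_p\Big)+\nu\iint h|\nabla u|^2\,ds\,dx\\
+\kappa\int\!\!\int_{[0,1]}p^{a-1}|\nabla p|^2\,\lambda(ds)\,dx=\kappa\int P\Delta b\,dx .
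\end{multline*}
The right-hand side and $\int bP\,dx$ are bounded by the conservation of mass. Keeping only the atom of $\lambda$ at $s=0$, we get
$$\|Z(t)\|_{L^2}^2+\int_0^t\|\nabla Z\|_{L^2}^2\,dt'\leq C(1+t).$$
As $a\leq1$, we also have $\|Z\|_{L^1}\leq\|P\|_{L^1}^{(1+a)/2}\leq C$. Poincar\'e's inequality now gives
\begin{equation}\label{energy}
\|Z(t)\|_{L^2}^2+\int_0^t\|Z\|_{H^1}^2\,dt'\leq C(1+t).
\end{equation}
The constant in \eqref{energy} does not depend on $\nu$.

\medskip
\noindent\textit{Step 2: The maximum principle}

The velocity satisfies
$$\d_tu+\big(u-(\kappa+\nu)\nabla\phi\big)\cdot\nabla u-\nu\Delta u=F.$$
Apply the scalar maximum principle to $u\cdot e$, for each unit vector $e$ and each $s$. This yields
\begin{equation}\label{max}
\|u(t)\|_\infty\leq\|u(t')\|_\infty+\int_{t'}^t\|F\|_\infty\,dt''\qquad(t'\leq t).
\end{equation}

\noindent\textit{Step 3: The estimate of the force}

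Define the continuous nondecreasing function
$$K(t)=\sup_{0\leq t'\leq t}\max\big\{\|u(t')\|_\infty,\ \|F(t')\|_\infty^{1/3}\big\}.$$
By Proposition \ref{local} and \eqref{psi2}, we have $K(\tau)\leq C$. For an integer $n\geq1$, put $r=2^{-n}$ and
$$\omega_n(t)=\sup_{x}\frac1{|B_r|}\int_{B_r(x)}P(t,y)\,dy\geq p_* .$$
By Jensen's inequality, the mean of $P$ over a ball is at most the $\sigma$-th power of the mean of $Z^2$. For $q\geq2$, the latter mean is at most $Cr^{-2d/q}\|Z\|_{L^q}^2$. Take first $q=2$ and use \eqref{energy}. Then take $q=n+2$ and use Proposition \ref{moser}$(iii)$. We find, for $t\leq T$,
\begin{equation}\label{omega}
\omega_n(t)\leq C(1+T)^\sigma2^{2\sigma n},\qquad\omega_n(t)\leq Cn^\sigma\|Z(t)\|_{H^1}^{2\sigma}.
\end{equation}

Suppose now that $4^{-n}\leq\tau\leq t\leq T$ and $K(t)\leq2^n$. Proposition \ref{key} applies on $Q_r(t,x)$, for every $x$ and on every surface, with the same constant. Integrating \eqref{keyest} in $s$ gives
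$$\int_0^1|\nabla h(t,x,s)|\,ds\leq C2^n\,4^n\int_{t-4^{-n}}^t\omega_n(t')\,dt' .$$
Since $|\nabla b|+|f||u|\leq C2^n$ and $\omega_n\geq p_*$, it follows from \eqref{psi2} that
\begin{equation}\label{force}
\|F(t)\|_\infty\leq C2^n\,4^n\int_{t-4^{-n}}^t\omega_n(t')\,dt' .
\end{equation}
In particular, by the first bound in \eqref{omega},
\begin{equation}\label{crude}
\|F(t)\|_\infty\leq C_1(1+T)^\sigma2^{(1+2\sigma)n},
\end{equation}
where $C_1$ is independent of $n$ and $T$.

\medskip
\noindent\textit{Step 4: The bound for the velocity}

Since $1+2\sigma<3$, there is a positive integer $n_0\leq C\log(2+T)$ such that $2^{n_0}>K(\tau)$, $4^{-n_0}\leq\tau$, and
\begin{equation}\label{n0}
C_1(1+T)^\sigma2^{(1+2\sigma)n}\leq8^{n-2}\qquad\mbox{for all }n\geq n_0 .
\end{equation}
If $K(T)<2^{n_0+2}$, then $K(T)\leq C(1+T)^C$, which is enough. Otherwise, let $N\geq n_0+2$ be the largest integer with $2^N\leq K(T)$. For $n_0\leq n\leq N$, let $t_n\in(\tau,T]$ be the first time at which $K=2^n$.

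By \eqref{crude} and \eqref{n0}, we have $\|F\|_\infty\leq8^{n-2}$ on $[\tau,t_n]$. Thus the level $2^n$ is reached by the velocity, that is, $\|u(t_n)\|_\infty=2^n$. Then \eqref{max} gives
\begin{equation}\label{double}
2^{n-1}\leq\int_{t_{n-1}}^{t_n}\|F\|_\infty\,dt\qquad(n_0<n\leq N).
\end{equation}
A first consequence is that $t_n-t_{n-1}\geq2^{n-1}8^{2-n}\geq4^{-n}$. Hence, for $n_0+2\leq n\leq N$, we have $t_{n-1}-4^{-n}\geq t_{n-2}$.

We insert \eqref{force} into \eqref{double} and exchange the order of integration. With the second bound in \eqref{omega}, we obtain
$$2^{n-1}\leq C2^n\int_{t_{n-2}}^{t_n}\omega_n\,dt\leq C2^nn^\sigma\int_{t_{n-2}}^{t_n}\|Z\|_{H^1}^{2\sigma}\,dt .$$
The intervals $(t_{n-2},t_n)$ cover each point at most twice. Therefore, by \eqref{energy},
$$\sum_{n=n_0+2}^Nn^{-\sigma}\leq C\int_0^T\big(1+\|Z\|_{H^1}^2\big)\,dt\leq C(1+T).$$
It follows that $N^{1-\sigma}\leq C(1+T)+(n_0+2)^{1-\sigma}\leq C(1+T)$. As $1/(1-\sigma)=1+1/a$ and $K(T)<2^{N+1}$, we have proved that
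\begin{equation}\label{K}
K(T)\leq\exp\big(C(1+T)^{1+1/a}\big).
\end{equation}

\noindent\textit{Step 5: The bounds for the thickness}

Apply Proposition \ref{key} once more, with $r=\min\{2^{-n_0},1/K(T)\}$. The mass of each surface is conserved, so \eqref{keyest} and \eqref{K} give
\begin{equation}\label{upper}
h+|\nabla h|\leq L_T
\end{equation}
on $[\tau,T]$, for a constant $L_T$ of the type $C_T$. The same bound holds on $[0,\tau]$ by Proposition \ref{local}. Next, on each surface,
$$\frac d{dt}\int h^{-3}\,dx=-12\int h^{-3}\big(\kappa|\nabla\phi|^2-u\cdot\nabla\phi\big)\,dx\leq\frac3\kappa\|u\|_\infty^2\int h^{-3}\,dx ,$$
so that $\int h^{-3}\,dx\leq C_T$. Let $\varepsilon$ be the minimum of $h(t,\cdot,s)$. By \eqref{upper}, we have $h\leq2\varepsilon$ on a ball of radius $\varepsilon/(2L_T)\leq1/2$. Hence $\varepsilon^{d-3}\leq C_T$. Since $d\leq2$, this bounds $h$ from below, uniformly in $s$. Together with \eqref{upper}, it gives the bounds for $\phi$ and $\nabla\phi$.
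\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
If $T^*$ were finite, Proposition \ref{apriori} would bound $A$ on $[0,T^*)$, which contradicts Proposition \ref{local}. So $T^*=\infty$, and these two propositions give uniqueness and \eqref{bounds}.

It remains to prove the vertical regularity for smooth $\theta$ and smooth data. Fix $T>0$ and $k\geq2$, and let $Y=C([0,T];H^{k+1}\times H^k)$. For fixed $s$, regard \eqref{duh} as an equation for $V(s)\in Y$, with parameters $V_0(s)$ and $\psi(s)\in C([0,T];H^k)$. This equation is polynomial in $V(s)$ and affine in the parameters, and it has at most one solution. Its linearization in $V(s)$ is the identity minus a Volterra operator whose kernel is $O((t-t')^{-1/2})$ by \eqref{semi}. Hence the linearization is invertible on $Y$. By the implicit function theorem, $s\mapsto V(s)\in Y$ is of class $C^j$ as soon as $s\mapsto\psi(s)$ is.

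On the other hand, $\d_sp=-h$, and $\d_s\psi=\theta'\Pi(p)$ by \eqref{psi1}. By \eqref{bounds}, $p$ is Lipschitz in $s$, so $\psi$ is $C^1$ in $s$. If $V$ is $C^j$ in $s$, then $\psi$ is $C^{j+2}$. By induction, $V$ is $C^\infty$ in $s$ with values in $Y$. Since $k$ is arbitrary, the equations give the smoothness in all variables. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.}
Both solutions satisfy \eqref{bounds}. By Proposition \ref{moser} and Lemma \ref{lempsi}, the difference of the two nonlinearities is bounded in $X^{k-1}$ by
$$C_{T,k}\Big(\|V-\tilde V\|_{X^k}+\sup_s|\theta-\tilde\theta|\Big).$$
Then \eqref{duh}, \eqref{semi} and the singular Gronwall lemma give \eqref{stab}.

Suppose that $\tilde\theta$ is constant on each interval $[j/N,(j+1)/N)$, the last interval being taken closed. The associated measure is carried by the left endpoints, so $\psi$ is constant on each interval by \eqref{psi1}. If the data have the same property, then all the surfaces in one interval solve the same equation with the same data, and they coincide. The frozen data are $O(1/N)$-close to the original ones, and the constant in \eqref{stab} does not depend on $N$. The rate follows. \qed

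\subsection{Planar flows with a single dissipation}
Let $d=1$. Then \eqref{NSK} is symmetric in $\kappa$ and $\nu$. The two effective velocities
$$u=U+\kappa\phi_x,\qquad w=U+\nu\phi_x$$
therefore satisfy
\begin{equation}\label{two}
\left\{
\begin{array}{l}
u_t+(w-2\nu\phi_x)u_x-\nu u_{xx}=-\psi_x,\\[1mm]
w_t+\big(w-(\kappa+\nu)\phi_x\big)w_x-\kappa w_{xx}=-\psi_x.
\end{array}\right.
\end{equation}
We fix $\kappa>0$ and let $\nu$ tend to zero.

\begin{prop}\label{uniform}
Let $d=1$ and $0<\nu\leq\kappa/2$. For all $T$ and $k$, the solution of Theorem \ref{thm1} is bounded in $C([0,T];X^k)$, uniformly in $\nu$.
\end{prop}
\begin{proof}
All the constants below are independent of $\nu$. Note that $\phi_x=(u-w)/(\kappa-\nu)$.

\medskip
\noindent\textit{Step 1: The pointwise estimates}

Let $B=1+\|u\|_\infty+\|w\|_\infty$. Since $|h_x|\leq CBh$, inequality \eqref{psi2} and the embedding $H^1(\T)\subset L^\infty$ give
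$$\|\psi_x\|_\infty\leq CB\|P\|_{L^\infty}\leq CB\big(1+\|Z\|_{H^1}^2\big).$$
Apply the maximum principle to both equations in \eqref{two}. By Gronwall's lemma and \eqref{energy}, we get $B\leq C_T$ on $[0,T]$. So $\phi_x$ is bounded. The mass of each surface is conserved, so $\phi$ is bounded too, and hence so is $\psi_x$.

The second equation in \eqref{two} is thus a heat equation with a bounded drift and a bounded source. Duhamel's formula gives
$$\|w_x(t)\|_\infty\leq C+C_T\int_0^t(t-t')^{-1/2}\big(1+\|w_x(t')\|_\infty\big)\,dt',$$
and therefore $\|w_x\|_\infty\leq C_T$.

\medskip
\noindent\textit{Step 2: The Sobolev estimates}

Let $k\geq1$ and $Y_k=1+\sup_s\|(u,w)\|_{H^k}$. We have $\|\phi\|_{H^{k+1}}\leq C_TY_k$, and $\|\psi_x\|_{H^k}\leq C_TY_k$ by \eqref{psi3}. Fix $s$. One integration by parts and Proposition \ref{moser}$(i)$ give
$$\frac12\frac d{dt}\|\d_x^kw\|_{L^2}^2+\kappa\|\d_x^{k+1}w\|_{L^2}^2\leq C_TY_k\|\d_x^{k+1}w\|_{L^2}.$$
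In the equation for $u$, the term $2\nu\phi_xu_x$ is treated in the same way. For the term $wu_x$, Proposition \ref{moser}$(i)$ applied to the pair $(w_x,u)$ gives
$$\|\d_x^k(wu_x)-w\d_x^{k+1}u\|_{L^2}\leq C\big(\|w_x\|_\infty\|u\|_{H^k}+\|u\|_\infty\|w_x\|_{H^k}\big).$$
Also $|\int w\,\d_x^{k+1}u\,\d_x^ku\,dx|\leq\|w_x\|_\infty\|\d_x^ku\|_{L^2}^2$. Consequently,
\begin{multline*}
\frac12\frac d{dt}\|\d_x^ku\|_{L^2}^2+\nu\|\d_x^{k+1}u\|_{L^2}^2\\
\leq C_TY_k\big(Y_k+\|\d_x^{k+1}w\|_{L^2}+\nu\|\d_x^{k+1}u\|_{L^2}\big).
\end{multline*}
Add the two inequalities and absorb the derivatives of order $k+1$ by Young's inequality. Integrating in time and taking the supremum in $s$, we obtain
$$Y_k(t)^2\leq C_T+C_T\int_0^tY_k^2\,dt' .$$
Gronwall's lemma concludes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
The change of unknown $u\mapsto U$ preserves regular solutions, and \eqref{NSK} is symmetric in $\kappa$ and $\nu$. So it is enough to treat $\kappa>0$, $\nu=0$. For every $\nu\geq0$, a regular solution satisfies
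\begin{equation}\label{limit}
\left\{
\begin{array}{l}
\phi_t+U\phi_x+U_x=0,\\[1mm]
U_t+(U-\kappa\phi_x)U_x-\kappa U_{xx}+\psi_x=\nu R,
\end{array}\right.
\qquad R=h^{-1}(hu_x)_x .
\end{equation}
Consider two regular solutions on $[0,T]$ with the same data and with viscosities $\nu_1,\nu_2\in[0,\kappa/2]$. Their differences $\delta\phi$, $\delta U$ and $\delta\psi$ satisfy
\begin{gather*}
\delta\phi_t+U_1\delta\phi_x+\delta U\,\d_x\phi_2+\delta U_x=0,\\
\delta U_t+(U_1-\kappa\d_x\phi_1)\delta U_x+(\delta U-\kappa\delta\phi_x)\d_xU_2-\kappa\delta U_{xx}+\delta\psi_x=\nu_1R_1-\nu_2R_2 .
\end{gather*}
By \eqref{psi1} and the mean value theorem, $\|\delta\psi\|_{L^2}\leq C\sup_s\|\delta\phi\|_{L^2}$. Multiply the equations by $\delta\phi$ and $\delta U$, and integrate by parts in the terms containing $\delta\phi_x$, $\delta U_{xx}$ and $\delta\psi_x$. On each surface, we get
$$\frac d{dt}\|(\delta\phi,\delta U)\|_{L^2}^2+\kappa\|\delta U_x\|_{L^2}^2\leq C'\sup_s\|(\delta\phi,\delta U)\|_{L^2}^2+C'(\nu_1+\nu_2)^2,$$
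where $C'$ depends on the norms of the two solutions in $C([0,T];X^4)$. Hence
$$\sup_{0\leq t\leq T}\,\sup_s\|(\delta\phi,\delta U)\|_{L^2}\leq C'_T(\nu_1+\nu_2).$$
For $\nu_1=\nu_2=0$, this is uniqueness. For $\nu_1,\nu_2>0$, the constant is uniform by Proposition \ref{uniform}. By interpolation with the uniform bounds of that proposition, the viscous solutions converge in every $C([0,T];X^k)$ as $\nu\to0$. The limit solves \eqref{limit} with $\nu=0$, and it is $C^1$ in time by the equations. Since $T$ is arbitrary, the theorem is proved. \qed

\section{Appendix: a gradient estimate which is uniform near vacuum}
\noindent{\bf Proof of Proposition \ref{key}.}
For any constant $c>0$, System \eqref{mom} is invariant under
$$(h,u,F)(t,x)\longmapsto(ch,\ ru,\ r^3F)(t_0+r^2t,\ x_0+rx).$$
We may therefore assume that $Q=Q_1$, that $|u|\leq1$ and $|F|\leq1$, and that $\|h\|_{L^1(Q_1)}=1$. In particular $|m|\leq h$. We have to show that $h(0,0)+|\nabla h(0,0)|\leq C$.

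We first apply Proposition \ref{heat}$(i)$ to the equation for $h$, with $H=-m$ and $g=0$. Since $|m|\leq h$, it gives
$$\|h\|_{L^{\tilde q}(Q_{r'})}\leq C\|h\|_{L^q(Q_{r''})}\qquad\mbox{for }r'<r''\leq1\mbox{ and }\frac1q-\frac1{\tilde q}=\frac1{d+3}.$$
Starting from $q=1$, we use this $d+3$ times on shrinking cylinders and reach
$$\|h\|_{L^\infty(Q_{4/5})}\leq C .$$
Proposition \ref{heat}$(ii)$, with $q=2(d+2)$, then yields
$$\|\nabla h\|_{L^q(Q_{3/5})}\leq C .$$

We turn to the equation for $m$. Its terms satisfy
$$|m|+|G|+|hF|\leq C\big(h+|\nabla h|\big),$$
so they are bounded in $L^q(Q_{3/5})$. No lower bound for $h$ is needed here, and this is the reason for working with $m$ rather than $u$. Since $1-(d+2)/q=1/2$, Proposition \ref{heat}$(iii)$ applied to each component gives
$$\|m\|_{L^\infty C^{1/4}(Q_{2/5})}\leq C .$$
Finally, Proposition \ref{heat}$(iv)$ applied to $\d_th-\kappa\Delta h=-\div m$ shows that $\|\nabla h\|_{L^\infty(Q_{1/5})}\leq C$. Undoing the normalization gives \eqref{keyest}. \qed

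\end{document}
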